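# Zeros of holomorphic functions under a δ-subharmonic majorant: the sharp converse to conditions of Hadamard and Blaschke type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D\ne\mathbb C$ be a plane domain, $d$ the distance to its boundary, and $M$ a $\delta$-subharmonic function in $D$. Khabibullin and Tamindarova proved that the zeros of a holomorphic function with $\log|f|\le M$ satisfy a family of inequalities tested on positive subharmonic functions. The known converses lose at least $\log(1/d)$. We show that the test inequalities yield a holomorphic $f\not\equiv0$ vanishing on the given sequence and a harmonic $h$ with
$$\log|f|+h\le M^{*r}+\log(d/r)\qquad\text{for all } 0<r<d,$$
where $M^{*r}$ is the mean over discs of radius $r$. The term $h$ can be dropped for all data if and only if $D$ is a Parreau–Widom domain. On these domains there is thus no additive loss for $r=\varepsilon d$. Neither the coefficient of the logarithm nor the scale $r\asymp d$ can be improved. For subharmonic functions we obtain an exact criterion, with the best constant and without averaging.

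## 1. Introduction

### 1.1. Origins

Blaschke's theorem has two halves. The zeros of a bounded holomorphic function in the unit disc satisfy $\sum(1-|{\sf z}_k|)<\infty$, and every such sequence is the zero sequence of a bounded function. The first half extends to general domains and majorants. The notation is explained in 1.3.

**Theorem A** ([1, Main Theorem]; see also [2]). *Let $D_0\Subset D$ be a subdomain, $b>0$, and let $M$ be $\delta$-subharmonic in $D$. If $u\in\mathrm{sbh}_*(D)$ and $u\le M$, then there is a constant $C$ such that*
$$\int_{D\setminus D_0}v\,d\nu_u\le\int_{D\setminus D_0}v\,d\nu_M+C\tag{1.1}$$
*for every $\nu_M$-summable subharmonic $v$ on $D\setminus D_0$ that satisfies $0\le v\le b$ and tends to zero at $\partial D$.*

The conditions of Hadamard and Blaschke correspond to $v=|z|^{-q}$ and $v=\log(1/|z|)$. The second half has been known only with a loss.

**Theorem B** ([3, Theorem 2]; cf. [1, Corollary 3.1]). *Let $\partial D$ be non-polar and let $M$ be continuous and subharmonic. Suppose that (1.1) holds with the counting measure of a sequence ${\sf Z}$ in place of $\nu_u$. Then for every $\varepsilon>0$ and every continuous function $r$ with $0<r<\min\{1,d\}$ there is $f\in\mathrm{Hol}_*(D)$ with $f({\sf Z})=0$ and*
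$$\log|f(z)|\le M^{*r(z)}(z)+\log\frac1{r(z)}+(1+\varepsilon)\log(1+|z|).\tag{1.2}$$
*The last term may be omitted if $D$ is simply connected or has exterior points.*

In [4, Theorem 2] the majorant may be $\delta$-subharmonic and the domain arbitrary, but the added terms are the same. They come from the minorant theorem of [5]. Since $r<d$, they cost at least $\log(1/d)$. In the disc this turns the growth $(1-|z|)^{-p}$ into $(1-|z|)^{-p-1}$. Criteria without a gap are known for special weights in the disc [6], [7], and for entire functions [4, Theorem 3], [8].

**Main Question.** *What is the least enlargement of $M$ for which the test inequalities become sufficient?*

**Answer.** *It suffices to average $M$ over discs of radius $\varepsilon d$. Smaller discs of radius $r$ cost $\log(d/r)$. Any further loss is already present when $M$ is harmonic and there are no prescribed zeros. No further loss occurs exactly on Parreau–Widom domains.*

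Several ingredients are borrowed. Duality for subharmonic minorants underlies [1]–[4] and [7]; see also [9], [10], and [8] for an exact version in the Fock space. Approximation by splitting a Riesz measure into unit masses is due to Yulmukhametov [11]; for the disc see [12]. Here the masses are placed by minimizing an energy, as for weighted Fekete points [13]. The radius at which a disc carries unit mass was used by Christ [14]. Separating annuli as a measure of thinness of the boundary come from Beardon and Pommerenke [15].

### 1.2. Structure

Subsection 1.4 states the simplest consequences. The Main Theorem is formulated in 2.1 and proved in 2.6, after the preparations in 2.2–2.5. Section 3 determines when the harmonic term can be removed and shows that the other terms are sharp.

### 1.3. Basic notation, definitions and conventions

**Sets.** Throughout, $D\subsetneq\mathbb C$ is a domain, $E=\mathbb C\setminus D$ and $d(z)=\operatorname{dist}(z,E)$. We write $D(z,r)$ for an open disc and $\mathbb D=D(0,1)$.

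**Functions.** The class $\mathrm{sbh}_*(D)$ consists of the subharmonic functions $\not\equiv-\infty$, and $\mathrm{Hol}_*(D)$ of the holomorphic functions $\not\equiv0$. A $\delta$-subharmonic function is a difference of two members of $\mathrm{sbh}_*(D)$. Inequalities $u\le M$ are meant almost everywhere. With the pointwise values of $M$ fixed in [1, §2.1], they then hold everywhere. The means of $M$ over $D(z,r)$ and over its boundary are $M^{*r}(z)$ and $M^{\circ r}(z)$.

**Measures.** Put $L=\frac1{2\pi}\Delta$ and $\nu_u=Lu$. Integrals without a differential are taken with respect to area, and densities are identified with measures. A function with locally bounded Laplacian is taken in its $C^1$ version. We use Jensen's formula
$$u^{\circ r}(z)=u(z)+\int\log^+\frac r{|\zeta-z|}\,d\nu_u(\zeta).\tag{1.3}$$
Let $U^m(z)=\int\log|z-\zeta|\,m(\zeta)$, and let $m_{a,t}$ be the uniform probability density on $D(a,t)$. The function $e_{a,t}=U^{m_{a,t}}-\log|\cdot-a|$ increases with $t$, and
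$$0\le e_{a,t}\le\log^+\frac t{|\cdot-a|},\qquad Le_{a,t}=m_{a,t}-\delta_a.\tag{1.4}$$

**Zeros.** Sequences ${\sf Z}=\{{\sf z}_k\}\subset D$ have no limit points in $D$, and $n_{\sf Z}$ is the counting measure. We write $f({\sf Z})=0$ if $\nu_{\log|f|}\ge n_{\sf Z}$.

**Test functions.** Fix $z_0\in D$ and a smooth probability density $\chi$ with support in $D(z_0,d(z_0)/100)$. Put
$$\mathcal T=\{v\in C_c^\infty(D):\ v\ge0,\ Lv\ge-\chi\}.$$
The *test condition* for ${\sf Z}$ and $M$ is
$$\sup_{v\in\mathcal T}\Bigl(\sum_k v({\sf z}_k)-\int v\,d\nu_M\Bigr)<\infty.\tag{T}$$

**Definition.** $D$ is a *Parreau–Widom domain* if it has a Green function $g_D$ and the first Betti number of $\{g_D(\cdot,z_0)>t\}$ is an integrable function of $t\in(0,\infty)$.

Every finitely connected domain with a boundary component that is not a point is of this type.

### 1.4. Special cases of the Main Theorem

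**Corollary 1.1.** *Let $D$ be a Parreau–Widom domain, let $M$ be $\delta$-subharmonic, and let $0<\varepsilon<1$.*

(a) *If ${\sf Z}$ satisfies* (T), *there is $f\in\mathrm{Hol}_*(D)$ with $f({\sf Z})=0$ and $\log|f(z)|\le M^{*\varepsilon d(z)}(z)$ in $D$.*

(b) *Suppose that $M^{*\varepsilon d}\le M+\mathrm{const}$, as is the case when $\nu_M\le \mathrm{const}\cdot d^{-2}$. Then* (T) *is necessary and sufficient for the existence of $f\in\mathrm{Hol}_*(D)$ with $f({\sf Z})=0$ and $\log|f|\le M$.*

Both statements fail on every domain $D\ne\mathbb C$ that is not of Parreau–Widom type. The proofs are in 3.1.

## 2. Main results

### 2.1. Statements

**Main Theorem.** *Let $M$ be $\delta$-subharmonic in $D$.*

(I) *For every positive Radon measure $\nu$ on $D$,*
$$\sup_{v\in\mathcal T}\int v\,d(\nu-\nu_M)=\min\Bigl\{\int(M-u)\chi:\ u\in\mathrm{sbh}_*(D),\ \nu_u\ge\nu,\ u\le M\Bigr\},\tag{2.1}$$
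*where $\min\varnothing=+\infty$.*

(II) *If ${\sf Z}$ satisfies* (T), *there are $f\in\mathrm{Hol}_*(D)$ with $f({\sf Z})=0$ and a harmonic function $h$ in $D$ such that*
$$\log|f(z)|+h(z)\le M^{*r}(z)+\log\frac{d(z)}r\qquad(z\in D,\ 0<r<d(z)).\tag{2.2}$$

Part (II) rests on the following result, which is the core of the paper.

**Theorem 1.** *For every $w\in\mathrm{sbh}_*(D)$ there are $f\in\mathrm{Hol}_*(D)$ and a harmonic function $h$ in $D$ such that*
$$\log|f(z)|+h(z)\le w^{\circ r}(z)+\log\frac{d(z)}r\qquad(z\in D,\ 0<r<d(z)).$$

**Remark 2.1.** Let $\partial D$ be non-polar and $\operatorname{supp}\chi\subset D_0$. By the maximum principle, every $v\in\mathcal T$ lies below the bounded Green potential of $\chi$. So a fixed multiple of $v$ is admissible in Theorem A. Hence (1.1), with $\nu$ in place of $\nu_u$, makes the supremum in (2.1) finite. The reverse implication follows from (I) and Theorem A.

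Thus (I) turns Theorem A into a criterion. In [3, Theorems 1 and 3] this required continuity of $M$ or averaging. For polar boundaries the class of Theorem A is too small, as is shown by $D=\mathbb C\setminus\{0\}$, $M=0$, $\nu=\delta_1$. Formula (2.1) covers these domains as well.

### 2.2. Duality

**Proposition 2.1.** *Let $\mathcal K$ be either $C_c^\infty(D)$ or the cone of its nonnegative members. Let $\tau$ be a real Radon measure on $D$, and suppose that*
$$\gamma:=\sup\Bigl\{-\int\psi\,d\tau:\ \psi\in\mathcal K,\ L\psi\ge-\chi\Bigr\}<\infty.$$
*Then there is a positive Radon measure $S$ on $D$ with $\int\chi\,dS\le\gamma$ and $\int L\psi\,dS\le\int\psi\,d\tau$ for all $\psi\in\mathcal K$.*

*Proof.* Consider the cone of nonnegative functions of the form $L\psi+t\chi$, where $0\le\psi\in C_c^\infty(D)$ and $t\ge0$. Let $O\neq\varnothing$ be the set of points where some member of this cone is strictly positive.

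Let $a\in O$ and $0<|x-a|<d(a)$. Take smooth probability densities $m_1,m_2$, radial about $a$, with $m_1$ supported very near $a$, and $m_2$ supported in a thin ring through $x$ and positive at $x$. Then $\psi=U^{m_2}-U^{m_1}$ is nonnegative, lies in $C_c^\infty(D)$, and has $L\psi=m_2-m_1$. Adding a large multiple of a member of the cone that is positive at $a$ shows that $x\in O$.

By connectedness, $O=D$. By compactness, each $\varphi\in C_c^\infty(D)$ lies below a member of the cone. Therefore
$$\Pi(\varphi)=\inf\Bigl\{\int\psi\,d\tau+\gamma t:\ \psi\in\mathcal K,\ t\ge0,\ L\psi+t\chi\ge\varphi\Bigr\}<+\infty.$$
We have $\Pi(0)=0$. Indeed, for $t>0$ this follows from the definition of $\gamma$, and for $t=0$ a compactly supported subharmonic $\psi$ vanishes. Hence $\Pi$ is finite and sublinear.

The Hahn–Banach theorem gives a linear functional $S\le\Pi$. It is positive, because $\Pi(\varphi)\le0$ for $\varphi\le0$, so it is a Radon measure. Finally, $\Pi(\chi)\le\gamma$ and $\Pi(L\psi)\le\int\psi\,d\tau$. ∎

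### 2.3. Replacing a mass distribution by zeros

A *radius function* is a 1-Lipschitz function $\rho$ on $D$ with $0<\rho\le d/2$. For a locally bounded Borel function $\kappa\ge0$ put
$$\mathcal E_\kappa(\varphi)=\frac1{2\pi}\int|\nabla\varphi|^2+\int\kappa\varphi^2.$$

**Proposition 2.2.** *Let $\rho\le R$ be radius functions, $\theta=\log(R/\rho)$, and $0\le\kappa\le\rho^{-2}$. Assume that*
$$|\varphi^{*R(z)}(z)|^2\le K\,\mathcal E_\kappa(\varphi)\qquad(z\in D,\ \varphi\in C_c^\infty(D)).\tag{2.3}$$
*If $w\in\mathrm{sbh}_*(D)$ and $Lw\le K\rho^{-2}$, then there are $f\in\mathrm{Hol}_*(D)$ and $w'\in\mathrm{sbh}_*(D)$ with*
$$\log|f|+w'\le w+\theta+C,\qquad Lw'\le\kappa\,(\theta+C),$$
*where $C$ depends only on $K$.*

*Proof.* All constants depend only on $K$.

*Step 1. The Green operator.* By (2.3) and Poincaré's inequality, the completion $\mathcal H$ of $C_c^\infty(D)$ in the norm $\mathcal E_\kappa^{1/2}$ embeds in $H^1_{\rm loc}(D)$. As usual, $\varphi\in\mathcal H$ and $\beta\ge0$ imply $(\varphi-\beta)^+\in\mathcal H$.

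For bounded $m$ with compact support in $D$, define $Gm\in\mathcal H$ by $\mathcal E_\kappa(Gm,\varphi)=\int m\varphi$. Then $(-L+\kappa)Gm=m$, and $Gm\in C^1(D)$ by elliptic regularity. Put
$$\|m\|^2=\int m\,Gm=\sup_{\varphi}\Bigl(\int m\varphi\Bigr)^2\big/\mathcal E_\kappa(\varphi).$$
Testing with $\varphi=(Gm-\beta)^+$ gives the maximum principle:
$$\text{if }\beta\ge0\text{ and }Gm\le\beta\text{ on }\operatorname{supp}m^+,\text{ then }Gm\le\beta\text{ in }D.\tag{2.4}$$
In particular $Gm$ is bounded, and $Gm\ge0$ when $m\ge0$.

*Step 2. A covering.* Choose a maximal family of disjoint discs $D(a_j,\rho(a_j)/400)$. The discs $B_j=D(a_j,\rho(a_j)/100)$ then form a locally finite covering of $D$ whose multiplicity is bounded by an absolute constant. Let $m_j$ be the uniform probability density on $B_j$, and let $\theta_j=\theta(a_j)$. We claim that
$$\|m_j\|^2\le\theta_j+C_1.\tag{2.5}$$
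Put $m'=m_{a_j,R(a_j)}$ and $\psi=U^{m'}-U^{m_j}$. By (1.4), $0\le\psi\le\log^+(R(a_j)/|\cdot-a_j|)$. Also $Gm'+\psi=Gm_j+G(\kappa\psi)\ge Gm_j$. Using this twice, together with the symmetry of $G$, we get
$$\|m_j\|^2\le\int m'\,Gm_j+\int m_j\psi\le\|m'\|^2+\int m'\psi+\int m_j\psi\le K+1+\log100+\theta_j.$$

*Step 3. A local estimate.* For $x\in D$ let $B^x=D(x,\rho(x)/10)$. On $B^x$ we have $\rho^{-2}\le2\rho(x)^{-2}$ and $|\theta-\theta(x)|\le1$.

Call $j$ *close to $x$* if $\overline{B_j}$ meets $D(x,\rho(x)/20)$. In that case $B_j\subset B^x$ and $0.9\le\rho(a_j)/\rho(x)\le1.1$. In particular $m_j\ge10^3\rho(x)^{-2}$ on $B_j$.

Let $\Lambda\ge0$, and let $y\in C^1(D)$ satisfy $y\ge0$ and $Ly\le\Lambda\rho(x)^{-2}+\kappa y$ on $B^x$. Let $Y$ be the largest of the means $y^{\circ t}(x)$ for $t\le\rho(x)/10$. By (1.3), $Y\le y(x)+\frac\pi{200}(\Lambda+2Y)$, so $Y\le2y(x)+\Lambda$. Consequently
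$$\int y\,m_j\le C\,(y(x)+\Lambda)\qquad\text{for all $j$ close to }x.\tag{2.6}$$

*Step 4. An almost minimal configuration.* Let $\nu$ be the restriction of $Lw$ to a compact set. Put $N=\lceil K\rceil+1$, and let $c>0$ be a constant to be fixed in Step 5. For finitely supported sequences $k=(k_j)$ with $k_j\in\{0,\dots,N\}$, put $\mu=\sum k_jm_j$ and
$$J(k)=\|\nu-\mu\|^2+\sum_jk_j(\theta_j+c).$$
Choose $k$ with $J(k)\le\inf J+1$, and let $V=G(\nu-\mu)$. Thus
$$LV=\mu-\nu+\kappa V.$$
Changing $k_j$ by $\pm1$ changes $J$ by $\mp2\int Vm_j+\|m_j\|^2\pm(\theta_j+c)$, and this is at least $-1$. By (2.5),
$$\int Vm_j\ge\tfrac12(c-C_1-1)\qquad\text{if }k_j>0,\tag{2.7}$$
$$\int Vm_j\le\theta_j+\tfrac12(c+C_1+1)\qquad\text{if }k_j<N.\tag{2.8}$$

*Step 5. The lower bound $V\ge0$.* Suppose that $\inf V=-\beta<0$. By (2.4) applied to $-V$, the infimum is attained at a point $x\in\overline{B_j}$ with $k_j>0$. The function $y=V+\beta$ is nonnegative and vanishes at $x$. It satisfies $Ly\le\mu+\kappa y$, and $\mu\le CN\rho(x)^{-2}$ on $B^x$.

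By (2.6), $\int Vm_j\le\int ym_j\le C_2$, where $C_2$ does not depend on $c$. Fix $c=C_1+2C_2+2$. Then this contradicts (2.7).

*Step 6. The upper bound $V\le\theta+C$.* The number $A=\sup(V-\theta)$ is finite. Choose $x$ with $V(x)-\theta(x)>A-1$, and put $y=A+\theta(x)+1-V$. Then $y\ge0$ on $B^x$ and $y(x)<2$. By Step 5, $Ly\le\nu-\mu$.

Suppose that $k_j=N$ for all $j$ close to $x$. Then on $D(x,\rho(x)/20)$
$$Ly\le(2K-10^3N)\rho(x)^{-2}\le-10^3\rho(x)^{-2}.$$
By (1.3), the mean of $y$ over the boundary of this disc is at most $2-10^3\pi/800<0$, which is impossible.

Hence $k_j<N$ for some $j$ close to $x$. Estimate (2.6) with $\Lambda=2K$ gives $A+\theta(x)+1-\int Vm_j\le C$. Now (2.8) gives $A\le C$.

*Step 7. Passage to the limit.* Let the compact set in Step 4 exhaust $D$. The functions $V$ and $LV$ are locally uniformly bounded. Along a subsequence, each $k_j$ is eventually constant and $V$ converges locally uniformly. In the limit,
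$$0\le V\le\theta+C,\qquad LV=\sum k_jm_j-Lw+\kappa V.$$
By Weierstrass's theorem, choose $f$ with divisor $\sum k_j\delta_{a_j}$. Put
$$w'=w+V-\sum_jk_j\,e_{a_j,\rho(a_j)/100}-\log|f|.$$
By (1.4), $Lw'=\kappa V\ge0$ and $\log|f|+w'\le w+V$. ∎

### 2.4. Gaps in the boundary

Proposition 2.2 leaves some mass where $\kappa>0$. We shall apply it twice. The first application clears certain discs, and the second leaves mass only in these discs.

A *gap* is a pair $(p,s)$ with $p\in E$, $s>0$ and $\{s/8<|z-p|<8s\}\subset D$. Its *marked point* $q=p+s$ satisfies $7s/8\le d(q)\le s$. Choose a maximal, possibly empty, family of gaps $(p_l,s_l)$ for which the discs $D(q_l,s_l/4)$ are pairwise disjoint. These discs form a locally finite family in $D$. Put
$$Q_l=D(q_l,s_l/8),\qquad Q_l'=D(q_l,s_l/16).$$
For any gap $(p,s)$, maximality gives an index $l$ with $|q-q_l|<(s+s_l)/4$. Comparing $d(q)$ with $d(q_l)$, we find that
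$$s/2\le s_l\le2s,\qquad Q_l'\subset D(p,2s).\tag{2.9}$$

Given a radius function $\rho$, define
$$\rho_1(z)=\max\Bigl\{\rho(z),\ \sup_l\bigl(s_l/8-|z-q_l|\bigr)\Bigr\},\qquad\kappa_1=\rho^{-2}\,\mathbf 1_{\{\rho_1\le3\rho\}},\qquad\kappa_2=\sum_ls_l^{-2}\,\mathbf 1_{Q_l'}.$$
On $Q_l$ we have $3s_l/4\le d\le9s_l/8$. It follows that $\rho_1$ is a radius function, and that
$$\kappa_2\le\rho_1^{-2},\qquad d/(2\rho_1)\le9\ \text{ on each }Q_l'.\tag{2.10}$$

**Proposition 2.3.** *Inequality (2.3) holds with an absolute constant for $(R,\kappa)=(\rho_1,\kappa_1)$ and for $(R,\kappa)=(d/2,\kappa_2)$.*

*Proof.* Extend $\varphi$ and $\kappa$ by zero to $\mathbb C$. Let $\mathcal E(B)$ denote the part of $\mathcal E_\kappa(\varphi)$ taken over a disc $B$. Consider subdiscs of $B$ whose radii are at least a fixed fraction of the radius $t$ of $B$. By Poincaré's inequality, the means of $\varphi$ over any two of them differ by at most $C\mathcal E(B)^{1/2}$. If $\kappa\ge t^{-2}/C$ on one such subdisc, then all these means are bounded by $C\mathcal E(B)^{1/2}$.

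*The first pair.* Let $t=\rho_1(z)$. We claim that $D(z,2t)$ contains a disc of radius $t/2$ on which $\rho_1\le3\rho$. If $t=\rho(z)$, take $D(z,t/2)$. Otherwise $t=\operatorname{dist}(z,\partial Q_l)$ for some $Q_l\ni z$. Take the disc of radius $t/2$ that touches $Q_l$ from outside at a boundary point nearest to $z$. It lies in $D(q_l,s_l/4)\setminus Q_l$, where $\rho_1=\rho$.

On the chosen disc $\rho\le\rho_1\le3t$, so $\kappa_1\ge(3t)^{-2}$ there. This proves (2.3).

*The second pair.* For $p\in E$ and $s>0$, write $\varphi(p,s)=\varphi^{*s}(p)$ and $\mathcal E(p,s)=\mathcal E(D(p,16s))$. If $(p,s)$ is a gap, then (2.9) gives $|\varphi(p,s)|\le C\mathcal E(p,s)^{1/2}$.

If it is not a gap, there is $p'\in E$ with $s/8<|p'-p|<8s$. The discs $D(p,s/16)$ and $D(p',s/16)$ are disjoint and lie in $D(p,16s)$. So for one of their centres $\tilde p$, and $\tilde s=s/256$,
$$\mathcal E(\tilde p,\tilde s)\le\tfrac12\mathcal E(p,s),\qquad|\varphi(p,s)-\varphi(\tilde p,\tilde s)|\le C\mathcal E(p,s)^{1/2}.$$
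Repeat this step until we reach either a gap or a radius less than $\operatorname{dist}(\operatorname{supp}\varphi,E)$. In the second case the last mean is zero. Summing a geometric series gives $|\varphi(p,s)|\le C\mathcal E_{\kappa_2}(\varphi)^{1/2}$ for all $p\in E$ and $s>0$.

Given $z\in D$, take a nearest point $p\in E$ and $s=d(z)$. One more application of Poincaré's inequality, in $D(p,16s)$, gives (2.3). ∎

### 2.5. Harmonic minorants

**Proposition 2.4.** *If $w\in\mathrm{sbh}_*(D)$ and $Lw\le K\kappa_2$ for some $K$, then $w$ has a harmonic minorant in $D$.*

*Proof.* It suffices to show that
$$\int\psi^-\kappa_2\le C\qquad\text{whenever }\psi\in C_c^\infty(D),\ L\psi\ge-\chi,\tag{2.11}$$
where $\psi^-=\max\{-\psi,0\}$. Indeed, Proposition 2.1 with $\mathcal K=C_c^\infty(D)$ and $\tau=Lw$ then gives $S\ge0$ with $LS=Lw$. By Weyl's lemma, $w-S$ is a harmonic minorant.

The functions $\psi+U^\chi$ and $\psi^++U^\chi=\max\{\psi+U^\chi,U^\chi\}$ are continuous and subharmonic in $\mathbb C$. They coincide with $U^\chi$ near infinity. So their Riesz measures $\omega$ and $\omega'$ have mass one, and $L\psi^-=\omega'-\omega$.

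Fix $l$ and omit it from the notation. Let $\Omega=\{s/4<|z-p|<4s\}$. The Poisson–Jensen formula in $\Omega$ gives
$$\psi^-=H+G_\Omega\omega-G_\Omega\omega',\tag{2.12}$$
where $H\ge0$ is harmonic and $G_\Omega$ denotes the Green potential. Its kernel is at most $\log(8s/|z-\zeta|)$.

Let $I$ be the set of $t\in[s/2,2s]$ for which the circle $|z-p|=t$ misses $\overline{D(z_0,d(z_0)/100)}$. If some circle in this range meets that disc, then $d(z_0)/100\le2s/99$. Hence $I$ has length at least $s$.

For $t\in I$, the function $\psi$ is subharmonic on one side of the circle. It also vanishes at a point on that side, namely at $p$ or at a point near infinity. By the maximum principle, the circle contains a point $\zeta_t$ with $\psi(\zeta_t)\ge0$. Then (2.12) gives
$$H(\zeta_t)\le G_\Omega\omega'(\zeta_t)\le\int_\Omega\log\frac{8s}{\bigl|t-|\zeta-p|\bigr|}\,d\omega'(\zeta).$$
The average of the right side over $t\in I$ is at most $C\omega'(\Omega)$. By Harnack's inequality, $H\le C\omega'(\Omega)$ on the ring $s/2\le|z-p|\le2s$, which contains $Q'$. Using (2.12) again, we obtain
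$$s_l^{-2}\int_{Q_l'}\psi^-\le C\,(\omega+\omega')(\Omega_l).$$

If $z\in\Omega_l$, then $d(z)/4\le s_l\le8d(z)$ and $|q_l-z|\le40d(z)$. Since the discs $D(q_l,s_l/4)$ are disjoint, the rings $\Omega_l$ have bounded overlap. Summation over $l$ proves (2.11). ∎

### 2.6. Proofs of Theorem 1 and the Main Theorem

*Proof of Theorem 1.* Additive constants can be absorbed in $f$. Write $w=\log|f_0|+w_0$, where $f_0$ has a zero of order $\lfloor\nu_w(\{a\})\rfloor$ at each point $a$. Since $\log|f_0|$ lies below its circular means, it suffices to treat $w_0$. So we assume that every atom of $\nu=\nu_w$ has mass less than one.

Define
$$\rho(z)=\sup\{t\le d(z)/2:\ \nu(D(z,t))\le1\}>0.$$
If $t$ is admissible at $z$, then $t-|z-z'|$, when positive, is admissible at $z'$. Hence $\rho$ is a radius function.

The derivative of $t\mapsto w^{\circ t}(z)-\log t$ is $(\nu(D(z,t))-1)/t$ almost everywhere. So on $(0,d(z)/2]$ this function has its minimum at $t=\rho(z)$. Since circular means increase with the radius,
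$$w^{\circ\rho(z)}(z)+\log\frac{d(z)}{\rho(z)}\le w^{\circ r}(z)+\log\frac{d(z)}r+\log2\qquad(0<r<d(z)).\tag{2.13}$$

Next put $w_1=w+\int e_{a,\rho(a)/2}\,d\nu(a)$. If $|z-a|<\rho(a)/2$, then $\rho(a)/2<\rho(z)<3\rho(a)/2$. By (1.3), (1.4) and the bound $\nu(D(z,\rho(z)))\le1$,
$$w_1(z)\le w^{\circ\rho(z)}(z),\qquad0\le Lw_1=\int m_{a,\rho(a)/2}\,d\nu(a)\le3\rho^{-2}.$$

Proposition 2.3 allows us to apply Proposition 2.2 to $w_1$ with the data $(\rho,\rho_1,\kappa_1)$. We obtain $f_1$ and $w_2$ with
$$\log|f_1|+w_2\le w_1+\log\frac{\rho_1}\rho+C,\qquad Lw_2\le\kappa_1(\log3+C)\le C\rho_1^{-2}.$$
Apply it again, to $w_2$, with the data $(\rho_1,d/2,\kappa_2)$. By (2.10) we obtain $f_2$ and $w_3$ with
$$\log|f_2|+w_3\le w_2+\log\frac d{2\rho_1}+C,\qquad Lw_3\le C\kappa_2.$$
By Proposition 2.4, $w_3$ has a harmonic minorant $h$. When the two estimates are added, $\rho_1$ cancels:
$$\log|f_1f_2|+h\le w^{\circ\rho}+\log\frac d\rho+C.$$
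Together with (2.13), this proves the theorem. ∎

*Proof of the Main Theorem.* (I) If $u$ is admissible in (2.1) and $v\in\mathcal T$, then
$$\int v\,d(\nu-\nu_M)\le\int v\,d(\nu_u-\nu_M)=-\int(M-u)Lv\le\int(M-u)\chi.$$
Conversely, suppose that the supremum $\gamma$ is finite. Apply Proposition 2.1 to the cone of nonnegative functions and $\tau=\nu_M-\nu$. We get $S\ge0$ with $LS\le\nu_M-\nu$. The distribution $u=M-S$ satisfies $Lu\ge\nu\ge0$, so it is a subharmonic function. Moreover $u\le M$ and $\int(M-u)\chi\le\gamma$.

(II) Take $u$ from (I) with $\nu=n_{\sf Z}$, and let $f_{\sf Z}$ have divisor $n_{\sf Z}$. Then $w=u-\log|f_{\sf Z}|$ is subharmonic. Let $f_1$ and $h$ be given by Theorem 1 for $w$. Averaging its inequality over the radii up to $r$ gives
$$\log|f_1|+h\le w^{*r}+\log(d/r)+\tfrac12.$$
Add the inequality $\log|f_{\sf Z}|\le(\log|f_{\sf Z}|)^{*r}$ and use $u^{*r}\le M^{*r}$. This gives (2.2) for $f=e^{-1/2}f_{\sf Z}f_1$. ∎

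## 3. Converse theorems and sharpness

### 3.1. The harmonic term

**Theorem W** (Widom [16]). *Let $D$ have a Green function. Every flat unitary line bundle over $D$ has a nonzero bounded holomorphic section if and only if $D$ is a Parreau–Widom domain.*

**Theorem 2.** *For any function $P\colon D\to\mathbb R$ the following are equivalent.*

(a) *Whenever ${\sf Z}$ and $M$ satisfy* (T), *there is $f\in\mathrm{Hol}_*(D)$ with $f({\sf Z})=0$ and $\log|f|\le M^{*r}+\log(d/r)+P$ for all $0<r<d$.*

(b) *The same holds with the single radius $r=d/2$.*

(c) *For every harmonic $h$ in $D$ there is $f\in\mathrm{Hol}_*(D)$ with $\log|f|\le h+P$.*

*For $P=0$ these statements hold if and only if $D$ is a Parreau–Widom domain.*

*Proof.* Clearly (a) implies (b). Taking $M=h$ and ${\sf Z}=\varnothing$ shows that (b) implies (c). To deduce (a) from (c), take $f$ and $h$ from (2.2) and multiply $f$ by the function that (c) provides for this $h$.

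Every flat unitary line bundle over $D$ has a holomorphic section $\Phi$ without zeros [17, Theorem 30.3]. The function $h=-\log|\Phi|$ is harmonic, and the holomorphic sections are the products $f\Phi$ with $f$ holomorphic in $D$. Every harmonic $h$ arises in this way, from $\Phi=\exp(-h-i\tilde h)$, where $\tilde h$ is the multivalued conjugate function.

So (c) with $P=0$ says that every such bundle has a nonzero bounded section. If $D$ has a Green function, Theorem W completes the proof. If it has none, then subharmonic functions bounded above are constant, so only the trivial bundle has such a section. Nontrivial bundles exist, because such a domain $D\ne\mathbb C$ is not simply connected. ∎

*Proof of Corollary 1.1.* Part (a) is Theorem 2(a) with $P=0$ and $r=\varepsilon d$, after multiplying $f$ by $\varepsilon$. In (b), sufficiency follows from (a), and necessity from (2.1) with $u=\log|f|$. The bound $\nu_M\le \mathrm{const}\cdot d^{-2}$ implies the hypothesis of (b) by (1.3). On the remaining domains, both parts fail for a suitable harmonic $M$ and ${\sf Z}=\varnothing$. ∎

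**Remark 3.1.** The minorant theorem of [5], applied to a harmonic function with $r=d/2$, gives (c) with $P=\log(1/d)+(1+\varepsilon)\log(1+|z|)$. For this $P$, statement (a) is the bound (1.2). So (1.2) is one instance of Theorem 2.

### 3.2. The coefficient and the radius

**Theorem 3.** *Let $D=\mathbb D$.*

(a) *For every $\beta<1$ there is $M\in\mathrm{sbh}_*(\mathbb D)$ such that no $f\in\mathrm{Hol}_*(\mathbb D)$ satisfies $\log|f|\le M^{*r}+\beta\log(d/r)$ for all $0<r<d$.*

(b) *Let $0<r(z)<d(z)$ and $r(z)/d(z)\to0$ as $|z|\to1$. Then there is $M\in\mathrm{sbh}_*(\mathbb D)$ such that no $f\in\mathrm{Hol}_*(\mathbb D)$ satisfies $\log|f(z)|\le M^{*r(z)}(z)$ in $\mathbb D$.*

Here ${\sf Z}=\varnothing$ satisfies (T), since $\nu_M\ge0$. A harmonic term would not help, because in the disc it can be absorbed in $f$.

*Proof.* We use a product of the kind introduced by Horowitz [18]. Let $n_1\ge100$ and $n_{j+1}\ge100n_j$, and put
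$$F_k(z)=\prod_{j\ge k}(1-9z^{n_j}),\qquad F=F_1,\qquad M=\alpha\log|F|.$$
Here $0<\alpha<1$, and $\alpha>\beta$ in case (a). Let $\Sigma_j=\{z^{n_j}=1/9\}$ and $\Gamma_j=\{|z|^{n_j}=1/2\}$.

Where $|z|^{n_j}\le3/4$, we have $1/2\le|F_{j+1}|\le2$, and hence $|F|\le2\cdot10^j$. On $\Gamma_j$ we have $|F|\ge3^j/2$. For $z\in\Gamma_j$, the function $F$ has no zeros in $D(z,d(z)/2)$, so $M^{*r}(z)=M(z)$ for $r\le d(z)/2$. For $\lambda\in\Sigma_j$, the Schwarz lemma in $D(\lambda,d(\lambda)/2)$ gives
$$M^{*r}(\lambda)\le\alpha\log\bigl(4\cdot10^j\,r/d(\lambda)\bigr)\qquad(r\le d(\lambda)/2).\tag{3.1}$$
In case (b), choose each $n_j$ so large that $r\le d/2$ on $\Sigma_j\cup\Gamma_j$ and the right side of (3.1), with $r=r(\lambda)$, is at most $-j$.

Suppose that $f$ satisfies the inequality in (a) or (b). In case (a), letting $r\to0$ in (3.1) shows that $f=0$ on $\Sigma_j$. In both cases, therefore,
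$$|f|\le e^{-j}\ \text{ on }\Sigma_j,\qquad|f|\le C|F|^\alpha\ \text{ on }\Gamma_j.$$

Fix $k$ and $|z|<1/2$. Since $|F_k|\ge10^{-k}|F|$, the quotient $f/F_k$ tends to zero uniformly on $\Gamma_j$ as $j\to\infty$. For $\lambda\in\Sigma_j$ with $j\ge k$, we have $|F_k'(\lambda)|\ge n_j/2$ and $|\lambda-z|\ge1/4$. The residue theorem gives
$$\Bigl|\frac{f(z)}{F_k(z)}\Bigr|\le\sum_{j\ge k}\sum_{\lambda\in\Sigma_j}\frac{|f(\lambda)|}{|F_k'(\lambda)|\,|\lambda-z|}\le8\sum_{j\ge k}e^{-j}.$$
As $k\to\infty$, we have $F_k(z)\to1$. Hence $f\equiv0$. ∎

### 3.3. Concluding remarks

Theorem 3 shows that (T) cannot be sufficient for the bound $\log|f|\le M$ with arbitrary $M$, even in the disc. Some regularity of $M$, as in Corollary 1.1(b), is therefore needed for an exact holomorphic criterion.

The function $f$ in the Main Theorem may have zeros outside ${\sf Z}$; exact zero sets are not described here. The case $D=\mathbb C$, where $d\equiv\infty$, is treated in [3] and [4].
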